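\documentclass[floatfix,prl,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rA}{\mathrm{AP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A continuum of entropic crossover exponents in two-dimensional
Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length at which entropy overtakes energy in a two-dimensional Ising
spin glass is usually given one exponent for continuous disorder and
another for $\pm J$ disorder. We study continuous distributions on the
square lattice whose density diverges as $|J|^{\kappa/4-1}$. We prove
that, in an explicit range of temperatures, the variance of the domain
wall entropy is $T^\kappa$ times the length of the wall, up to
logarithms. Given the usual scaling of the energy and length of the wall,
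the crossover exponent therefore varies continuously with $\kappa$. For
small $\kappa$, and for Gaussian disorder with any small admixture of
$\pm J$ bonds, we prove without scaling assumptions that the crossover
lies deep inside the glassy regime.
\end{abstract}
\maketitle

The equilibrium state of a spin glass \cite{EA} is set by a near
cancellation between energy and entropy. In the droplet picture a domain
wall crossing a sample of size $L$ has a free energy of order $L^\theta$
and a length of order $L^{d_f}$. Its entropy is taken to be a sum of
independent local terms of random sign, and so to grow as the square root
of the length. Large walls are then very sensitive to temperature, a
property known as chaos \cite{BrayMoore,FisherHuse}. This account of the
entropy has been supported by scaling arguments and simulations, but to
our knowledge it has not been proved for a short-range model on a
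Euclidean lattice.

The picture has been tested most closely in the two-dimensional Ising
spin glass, $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j$, with
independent symmetric couplings on an $L\times L$ square torus. Ground
states with Gaussian couplings give $\theta=-0.2793(3)$ and
$d_f=1.27319(9)$ \cite{KW}. Aspelmeier, Bray, and Moore argued that each
unit of wall adds an entropy variance proportional to $T$, provided the
density of local excitations is finite at zero energy \cite{ABM}. Thomas,
Huse, and Middleton deduced that entropy takes over beyond a length
$\ell_x\sim T^{-3/(d_f-2\theta)}$, and found $\ell_x\sim T^{-2}$ for
$\pm J$ couplings instead \cite{THM,THM2}. The later debate on
universality has mostly compared discrete with continuous disorder
\cite{PTPV,Fernandez,Lundow}, as did earlier work \cite{Jorg,Lukic}.
Within the continuous class, the amplitude of the chaos length is known to
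depend on the distribution \cite{Krzakala}. The closest rigorous results
concern changes of the bonds at $T=0$ \cite{Chatterjee}.

In this Letter we show that continuous disorder does not form a single
class. For a family of continuous distributions labeled by
$0<\kappa<1$ we prove matching upper and lower bounds on the domain wall
entropy. They establish the square-root law, with an amplitude
$T^{\kappa/2}$. With the scaling of the energy and length of the wall as
the only input, they give $\ell_x\sim T^{-(2+\kappa)/(d_f-2\theta)}$ over
an interval of $\kappa$, and they show that Gaussian disorder has a
different exponent. We also prove, with no such input, that the crossover
temperature is smaller than the wall energy by a power of $L$. All results
are analytic. They do not cover the pure $\pm J$ model.

Each bond is independently \emph{ordinary}, with probability $1-p$, or
\emph{special}. Ordinary couplings are unit Gaussians. We consider three
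distributions.

(i) \emph{Singular disorder}, $0<\kappa<1$. A special coupling is
$J=\lambda g$, where $\Prob(\lambda\le t)=t^{\kappa/4}$ for $0<t\le1$ and
$g$ is an independent unit Gaussian conditioned on $|g|\le1$. This
distribution has no atoms. Its density behaves as $|J|^{\kappa/4-1}$ near
zero.

(ii) \emph{Bimodal admixture}. A special coupling is $\pm1$. We set
$\kappa=0$.

(iii) \emph{Gaussian disorder}. Here $p=0$, and we set $\kappa=1$.

In (i) and (ii), $p>0$ is any fixed number below a small absolute
constant. The positive constants $c$ and $C$ depend only on $p$ and
$\kappa$ and may change from line to line. Throughout, $L$ is large and
$\beta=1/T$. Square brackets denote the disorder average, and $[X;O]$ is
the average of $X$ times the indicator of the event $O$.

We use bond variables $\sigma_e=s_is_j$. For antiperiodic boundaries they
are negated along a seam of $L$ horizontal bonds, whose position does not
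matter. Then $\mathcal H=-J\cdot\sigma$, with $\sigma$ in a set
$\Omega_\rP$ or $\Omega_\rA$. Under bondwise multiplication $\Omega_\rP$
is a group and $\Omega_\rA$ is a coset. The map $J\to\eta J$ preserves
both free energies if $\eta\in\Omega_\rP$, and exchanges them if
$\eta\in\Omega_\rA$. We write $\delta X=X_\rP-X_\rA$ for the free energy
$F$, the entropy $S$, and the bond averages $m_e=\langle\sigma_e\rangle$.
Both $\delta F$ and $\delta S=-\partial_T\delta F$ have zero mean, and
$\partial\,\delta F/\partial J_e=-\delta m_e$.

{\bf Entropy and the crossover}
Draw $\sigma\in\Omega_\rP$ and $\sigma'\in\Omega_\rA$ independently from
their Gibbs distributions. The bonds on which they differ form closed
loops on the dual lattice. Call a connected component of this set trivial
if it is the boundary of a set of spins. The \emph{wall} $\gamma$ is the
union of the other components. There is at least one of these, and each
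has at least $L$ bonds. Let $n(T)=[\langle|\gamma|\rangle]\ge L$ be the
mean length. For continuous disorder at $T=0$, $\gamma$ is the usual
relative domain wall.

Our main result is that, for singular disorder and
$e^{-L/2}\le T\le1/(5\ln L)$,
\begin{subequations}\label{main}
\begin{align}
[\delta S^2]&\ge cT^\kappa\,(n-CTL^2)-e^{-\beta},\label{lower}\\
[\delta S^2]&\le C(\ln\beta)^2\,(T^\kappa n+TL^2).\label{upper}
\end{align}
\end{subequations}
Hence in this range
\begin{equation}\label{law}
c\le\frac{[\delta S^2]}{T^\kappa n}\le C(\ln\beta)^2
\quad\text{if}\quad T^{1-\kappa}L^2\le n .
\end{equation}
The condition always holds for $T\le L^{-1/(1-\kappa)}$. The lower bound
(\ref{lower}) holds for all three distributions and all
$T\le1/(5\ln L)$. The upper bound (\ref{upper}) also holds for Gaussian
disorder.

To locate the crossover, let $x$ be the median of $|\delta F|$ at $T=0$,
and define $T_x(L)$ by
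\begin{equation}\label{Tx}
\int_0^{T_x}[\delta S^2]^{1/2}\,dT=x/8 .
\end{equation}
At $T_x$ the accumulated entropy term has become comparable to the energy
of the wall. The length $\ell_x(T)$ is the size at which $T_x=T$. For
$T\le T_x$ the root mean square of $\delta F(T)-\delta F(0)$ is at most
$x/8$, so Chebyshev's inequality gives
\begin{equation}\label{stiff}
\Prob(|\delta F(T)|\ge x/2)\ge 7/16 .
\end{equation}
We first prove Eq.~(\ref{main}) and then apply it to $T_x$.

{\bf Response to a single block}
Suppose that a coupling $k$ multiplies a variable with values $\pm1$. For
each boundary condition $\alpha$ the thermal average of this variable is
$m_\alpha=\tanh\beta(k+u_\alpha)$, where the cavity field $u_\alpha$ does
not depend on $k$. Thus $\delta F$ is monotone in $k$, and its total
change from $k=-\infty$ to $\infty$ has magnitude $2d$, where
$d=|u_\rP-u_\rA|$. Direct integration gives
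\begin{equation}\label{one}
\begin{split}
\int(1-m_\alpha^2)\,dk&=2T,\\
\int\delta m^2\,dk&=4T(\beta d\coth\beta d-1).
\end{split}
\end{equation}
The second integral lies between $\psi(d)$ and $4\psi(d)$, where
$\psi(d)=\min(d,d^2/T)$. Its integrand decays exponentially, on the scale
$T$, outside the interval between $-u_\rP$ and $-u_\rA$. A fixed fraction
of the integral therefore comes from within distance $1$ of that interval.

Let $U$ be a $5\times5$ block of spins. It has 40 inner bonds and 20
outgoing bonds. Let $\delta F_\tau$ be the value of $\delta F$ when the
perimeter spins of $U$ are locked in the pattern $\tau$, up to a global
flip. It does not depend on the inner couplings. For any inner couplings
$e^{-\beta\delta F}$ is a weighted mean of the $e^{-\beta\delta F_\tau}$.
So no change inside $U$ can shift $\delta F$ by more than
\[
\Delta_U=\max_\tau\delta F_\tau-\min_\tau\delta F_\tau .
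\]
Fix a large constant $M$, and let $O_U$ be the event that every outgoing
bond has $|J|\le M$. We measure the response of the wall by
\begin{equation}\label{G}
G=L^2\,[\psi(\Delta_U);O_U],
\end{equation}
which does not depend on the position of $U$.

{\bf Entropy from nearly free spins}
We show that for $T\le1/(5\ln L)$
\begin{equation}\label{SG}
[\delta S^2]\ge cT^\kappa G-e^{-\beta}.
\end{equation}
The plan is to find blocks in which one spin carries entropy that can be
varied while $\delta F$ stays fixed. The mechanism is the two-level
argument of Refs.~\cite{ABM,THM}. The rewiring of a block is in the spirit
of the modification arguments of Ref.~\cite{BK}.

Write $U=\{-2,\dots,2\}^2$. Let a move be the flip of a set $I$ consisting
of one non-corner perimeter site, alone or with an adjacent corner. Any
two perimeter patterns are joined by at most 16 moves, so some move
changes some $\delta F_\tau$ by at least $\Delta_U/16$. There are finitely
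many pairs $(\tau,I)$, and by gauge invariance we may take $\tau$ to be
the all-plus pattern. Hence there is a fixed $I$ with
\begin{equation}\label{move}
[\psi(|\delta F_+-\delta F_I|);O_U]\ge cG/L^2 ,
\end{equation}
where $\delta F_I$ refers to the pattern that is negative only on $I$.

Choose axes so that the non-corner site of $I$ is $(j,2)$. Let
$A=I\cup\{(j,1),(0,1)\}$, and let $B$ be the rest of $U$ without its
center. Both sets are connected. Fix a spanning tree of each, and a bond
$f$ between them. The central spin has one coupling $a$ to $A$, and three
couplings to $B$ with sum $b$. If the spins of $A$ all equal $s_A$ and
those of $B$ all equal $s_B$, summing over the central spin adds
\begin{equation}\label{K}
K(T)=\frac T2\ln\frac{\cosh\beta(a+b)}{\cosh\beta(a-b)},
\qquad |K|\le|a|,
\end{equation}
to the coupling of $s_As_B$. Put $k=J_f+K(T)$. Call $U$ \emph{prepared} if
$O_U$ holds, all tree bonds have $J\ge80M$, the bond $f$ is ordinary with
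$|k|\le17M$, and all other inner bonds have $|J|\le M$. We apply this
definition to $cL^2$ disjoint blocks that are not cut by the seam.

In a prepared block the magnitudes of the non-tree couplings, including
the outgoing ones, sum to at most $77M$. If a tree bond is broken,
flipping the part of its tree on one side of it lowers the energy by more
than $2$. The Gibbs probability that any tree bond of any prepared block
is broken is thus at most $\epsilon=L^2e^{-2\beta}$. We forbid such
configurations and mark the constrained quantities with a tilde. Since
$S\le L^2\ln2$, this changes each entropy by at most
$C\beta L^4e^{-2\beta}$.

Now condition on the set of prepared blocks and on all couplings, except
that in each prepared block we reveal only $k$ in place of $J_f$ and the
four central couplings. The constrained $\delta\tilde F$ depends on these
five couplings only through $k$. Differentiation in $T$ gives
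\begin{equation}\label{lin}
\delta\tilde S=S_0+\sum_{U\ \mathrm{prepared}}q_U\,K_U'(T),
\end{equation}
where $q_U=\langle s_As_B\rangle_\rP-\langle s_As_B\rangle_\rA$. Both
$S_0$ and the $q_U$ are fixed by the conditioning. The $K_U'$ are
conditionally independent, and
\[
K'=\tfrac12\{h(\beta(a+b))-h(\beta(a-b))\},
\]
where $h(y)=\ln(2\cosh y)-y\tanh y$ is the entropy of a spin in a field.

The conditional distribution of the central couplings is their original
one, restricted to $|J|\le M$ and weighted by the Gaussian density at
$k-K$. This weight is bounded above and below. The unweighted mean of $K'$
vanishes, by the symmetry $a\to-a$. Moreover $|K'|\ge c$ on an event of
probability at least $cT^\kappa$. For singular disorder take
$a\in[3T,3.3T]$ and the other three couplings in $[T,1.1T]$. For the
bimodal admixture take the couplings $1,1,1,-1$. For Gaussian disorder
take $a\in[1/2,1]$ and $|a-b|\le T$. The conditional variance of $K'$ is
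therefore at least $cT^\kappa$, and Eq.~(\ref{lin}) gives
\[
[\delta\tilde S^2]\ge cT^\kappa\sum_U[q_U^2;U\ \mathrm{prepared}].
\]

Releasing the constraints in all blocks other than $U$ changes $q_U$ by at
most $4\epsilon$. After this release, $\delta F$ tends to $\delta F_+$ as
$k\to\infty$ and to $\delta F_I$ as $k\to-\infty$. The cavity fields of
$k$ obey $|u_\alpha|\le16M$, because at most 16 bonds touch $A$. Given the
other couplings, the density of $k$ is bounded below on $[-17M,17M]$. The
remaining conditions on the inner bonds have probability at least $c$.
Integrating over $k$ with Eq.~(\ref{one}), and using Eq.~(\ref{move}), we
find
\[
[q_U^2;U\ \mathrm{prepared}]\ge cG/L^2-C\epsilon .
\]
For $\beta\ge5\ln L$ all the errors together are below $e^{-\beta}$. This
proves Eq.~(\ref{SG}).

{\bf The size of the response}
We now bound $G$ from below in two ways. Assign to each bond the block $U$
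centered on its left or lower end. Call the bond \emph{good} if it is
ordinary and $O_U$ holds. These events have a finite range of dependence,
and their probability tends to one as $p\to0$ and $M\to\infty$. There are
at most $L^2C_0^m$ connected sets of $m$ bonds on the lattice or its dual,
with $C_0$ an absolute constant. A union bound shows that, for small $p$
and large $M$, every such set with $m\ge L$ is at least half good, except
on an event of probability $e^{-L}$.

The first bound uses the length of the wall. We have
\[
4\langle 1_{\sigma_e\ne\sigma_e'}\rangle
=\delta m_e^2+(1-m_{e,\rP}^2)+(1-m_{e,\rA}^2).
\]
For a good bond we average over its Gaussian coupling. By Eq.~(\ref{one})
and $2d\le\Delta_U$, the result is at most $C\psi(\Delta_U)+CT$. Since at
least half of $\gamma$ is good, summing over bonds gives
\begin{equation}\label{Gn}
G\ge cn-CTL^2 .
\end{equation}
Together with Eq.~(\ref{SG}), this proves Eq.~(\ref{lower}).

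The second bound uses the free energy of the wall, through the gauge
argument of Ref.~\cite{Chatterjee}. For $y\ge T$ let $\Phi$ be
$\delta F/y$ clipped to $[-1,1]$. Fix the types and magnitudes of the
couplings, and expand $\Phi$ in products of their signs. Gauge invariance
allows only sets of bonds with even degree at each site. Oddness under
$\Omega_\rA$ requires the set to cross the seam an odd number of times.
Each allowed set therefore contains a loop of at least $L$ bonds, and
hence $L/2$ good bonds. Let $D_e\Phi$ be half the change of $\Phi$ when
$J_e$ changes sign. By Parseval's identity, the sign average of
$\sum_{e\ \mathrm{good}}(D_e\Phi)^2$ is at least $L/2$ times that of
$\Phi^2$. Also
$(D_e\Phi)^2\le\min(1,\Delta_U^2/y^2)\le\psi(\Delta_U)/y$. Hence
\begin{equation}\label{Gy}
G\ge c\,yL\,\{\Prob(|\delta F|\ge y)-e^{-L}\},\qquad y\ge T .
\end{equation}

We will also need the rough estimates
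\begin{equation}\label{xrange}
c/L\le x\le C\sqrt L .
\end{equation}
The upper one is standard \cite{NS}. In the sign expansion of $\delta F$
every term meets the seam, and $|D_e\delta F|\le2|J_e|$, so
$[\delta F^2]\le CL$. For the lower one, suppose $|\delta F(0)|\le t$.
Consider a bond on which ground states of the two sectors differ. The
lowest energies in $\Omega_\rP\cup\Omega_\rA$ with $\sigma_e=1$ and with
$\sigma_e=-1$ are then within $t$ of each other. Their difference is
$2J_e$ plus a term independent of $J_e$, so for an ordinary bond this has
probability at most $Ct$. At least $L/2$ ordinary bonds must have this
property. Markov's inequality gives
$\Prob(|\delta F(0)|\le t)\le CtL+e^{-L}$, as required.

{\bf Cancellation along the wall}
The upper bound (\ref{upper}) must exclude a systematic bias among the
local entropies along a wall. We do this by conditioning on the two spin
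configurations, which makes the distribution of the couplings log-concave.
The disorder is now singular or Gaussian. Write $J_e=\lambda_eg_e$, with
$\lambda_e=1$ on ordinary bonds, and fix the bond types and the diagonal
matrix $\Lambda$ of the $\lambda_e$.

Let $w_e=\sigma_e-\sigma_e'$ on $\gamma$ and $w_e=0$ elsewhere. Exchanging
$\sigma$ and $\sigma'$ on all trivial components preserves their joint
weight, as in the switching lemma \cite{GHS}. It preserves $w$ and
reverses $\sigma-\sigma'-w$. Let $\Gamma$ and $\Sigma$ be the thermal
covariance matrices of $w$ and of $\sigma-\sigma'$. It follows that
\[
\langle w\rangle=\delta m,\qquad \Gamma\le\Sigma .
\]
Define $Y=-\beta(J\cdot w+\delta F)$. The difference of the internal
energies is $-J\cdot\delta m$, so $\langle Y\rangle=\delta S$ and
$[\delta S^2]\le[\langle Y^2\rangle]$.

Given $\sigma$ and $\sigma'$, the vector $g$ lies in a convex domain and
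has density proportional to $e^{-V}$, where
\[
V=\tfrac12|g|^2-\beta J\cdot(\sigma+\sigma')+\ln Z_\rP+\ln Z_\rA .
\]
The Hessian of $V$ is $1+\beta^2\Lambda\Sigma\Lambda$. The map
$J\to\sigma\sigma'J$ reverses the couplings exactly where
$\sigma+\sigma'=0$, and it exchanges $Z_\rP$ with $Z_\rA$. It thus
preserves $V$ and reverses $Y$. So $Y$ has conditional mean zero.

The Brascamp--Lieb inequality \cite{BL} states that, for a density
$e^{-V}$ with $V$ strictly convex, the variance of $Y$ is at most the mean
of $\nabla Y\cdot(\mathrm{Hess}\,V)^{-1}\nabla Y$. It extends to a convex
domain by approximating the boundary with steep convex potentials. Here
$\nabla_gY=-\beta\Lambda(w-\langle w\rangle)$. Put
$N=\beta^2\Lambda\Gamma\Lambda$. Averaging over $\sigma,\sigma'$ and using
$\Gamma\le\Sigma$, we obtain
\begin{equation}\label{rank}
[\delta S^2]\le\Big[\mathrm{Tr}\,\frac{N}{1+N}\Big]
\le\sum_e[\min(1,\beta^2\Gamma_{ee})].
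\end{equation}
The last step uses the concavity of $y/(1+y)$ and $\lambda_e\le1$. It
remains to count the bonds on which the wall fluctuates.

Let $R=\lceil\ln\beta\rceil$, so that $R<L$. Call an ordinary bond
\emph{loose} if $1-m_{e,\alpha}^2>T^4$ for either $\alpha$. This confines
$J_e$ to two intervals of length $CRT$, so it has probability at most
$CRT$ given all other couplings. Otherwise
$\Gamma_{ee}\le\Sigma_{ee}\le2T^4$. The ordinary bonds therefore
contribute at most $CRTL^2$ to Eq.~(\ref{rank}). This settles the Gaussian
case.

For a special bond $e$, let $\cC$ be its connected cluster of special
bonds on the dual lattice. The \emph{rim} of $\cC$ consists of the
ordinary bonds that touch it there. Call $\cC$ \emph{resonant} if it
contains a dual loop along which $|\sum\pm J|\le3RT$ for some choice of
signs. We claim that $\Gamma_{ee}\le CRT^4$ unless one of the following
occurs.

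(a) $\cC$ has more than $R$ bonds.

(b) Some rim bond is loose or has $|J|>R$.

(c) Neither (a) nor (b) holds, $\cC$ is resonant, and some rim bond $f$
has $|\delta m_f|\ge1$.

To see this, exclude (a) and (b). Then $\cC$ does not wind around the
torus, and in each sector the rim takes one dominant configuration with
probability $1-O(RT^4)$. Suppose first that $|\delta m_f|<1$ on the whole
rim. The two dominant configurations then agree. When both are realized,
any disagreement on $\cC$ is confined to $\cC$ and is trivial, so $w_e=0$.
This gives the claim. Suppose instead that $\cC$ is not resonant. Given
the rim, the allowed configurations on $\cC$ differ by disjoint sets of
dual loops. Starting from the lowest one, each loop costs more than $6RT$.
The others thus have total probability at most $2^Re^{-6R}\le T^5$. So
$\Gamma_{ee}\le\Sigma_{ee}\le CRT^4$, and the claim follows again.

For small $p$, event (a) has probability at most $e^{-R}\le T$, and event
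(b) at most $CRT$. For (c), fix a cluster shape with $m$ bonds, which has
probability at most $p^m$, and a rim bond $f$. A loop has at least four
bonds. The largest $\lambda$ among four of them obeys
$\Prob(\lambda_{\max}\le t)=t^\kappa$. There are at most $3^m$ signed
loops, so the probability of resonance, given the shape, is at most
\begin{equation}\label{res}
3^m\,[\min(1,CRT/\lambda_{\max})]\le C\,3^m(RT)^\kappa .
\end{equation}

We must still show that the wall is not strongly attracted to resonant
clusters. Condition on the shape and on \emph{any} values of the couplings
in $\cC$. We claim that
\begin{equation}\label{attract}
[\,|\delta m_f|;|J_f|\le R\,]\le C^mR\,n/L^2 .
\end{equation}
Hold fixed all couplings outside $\cC\cup\{f\}$, and consider the box
\[
J_f\in[v,v+1/R],\qquad J_i\in[-t_i,t_i]\quad(i\in\cC),
\]
with $1\le t_i\le2$. Its range includes the given values on $\cC$. Since
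$\delta F$ is monotone in each coupling separately, its extremes over the
box occur at corners. Therefore, at the given values on $\cC$,
\[
\int_v^{v+1/R}|\delta m_f|\,dJ_f\le
\sum_{\text{edges of the box}}\int|\delta m_{e'}|\,dJ_{e'},
\]
where $J_{e'}$ is the coupling that varies along the edge.

Multiply by $R$ times the Gaussian density at $v$, and integrate over
$v\in[-R-1,R]$ and $t\in[1,2]^m$. On this range the Gaussian density
changes by a bounded factor over a distance $1/R$. The left side is thus
at least $c$ times the Gaussian average of $|\delta m_f|$ over
$|J_f|\le R$. The Gaussian density is also bounded below on $[-2,2]$. So
each of the $(m+1)2^m$ terms on the right is at most $C^mR$ times the
average of $|\delta m_{e'}|$ with all bonds of $\cC\cup\{f\}$ Gaussian.

Now average over the remaining couplings. The resulting ensemble is the
original one, conditioned on $\cC$ and its rim being ordinary. That event
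has probability at least $2^{-7m}$. In the original ensemble
$[\,|\delta m_{e'}|\,]\le[\langle|w_{e'}|\rangle]\le2n/L^2$, by
translation invariance. This proves Eq.~(\ref{attract}).

The exponential factors in Eqs.~(\ref{res}) and (\ref{attract}), and the
number of shapes, grow at rates that do not depend on $p$ or $\kappa$. For
small $p$ the sum over shapes and rim bonds converges. Event (c) thus has
probability at most $CR^2T^\kappa n/L^2$. Inserting the three
probabilities in Eq.~(\ref{rank}) proves Eq.~(\ref{upper}).

{\bf The crossover exponent}
We begin with a consequence that needs no scaling assumption. For the
bimodal admixture, and for singular disorder with $\kappa<\sqrt2-1$,
\begin{equation}\label{glassy}
T_x\le C\,x\,L^{-\omega},\qquad
\omega=\frac{1-2\kappa-\kappa^2}{4+2\kappa}>0 .
\end{equation}
By Eq.~(\ref{stiff}), a finite fraction of samples then have
$|\delta F|\ge cL^\omega T$ at $T=T_x$. Entropy thus takes over while the
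wall is still far too stiff to be excited thermally. For the bimodal
admixture $\omega=1/4$.

There are two cases. Let $c_1$ be a small constant, and suppose first that
$x\le c_1L^{-(1+\kappa)/2}$. For $T\le c/L$, Eq.~(\ref{lower}) and
$n\ge L$ give $[\delta S^2]\ge cT^\kappa L$. The integral in
Eq.~(\ref{Tx}) reaches $x/8$ by the temperature
$C(x^2/L)^{1/(2+\kappa)}$, which lies in this range. With $x\ge c/L$ we
get $T_x/x\le CL^{-(1-\kappa)/(2+\kappa)}\le CL^{-\omega}$.

Suppose next that $x>c_1L^{-(1+\kappa)/2}$. Equations (\ref{stiff}),
(\ref{SG}), and (\ref{Gy}) with $y=x/2$ give
$[\delta S^2]\ge cT^\kappa xL$ for all $T$ below $T_x$, $x/2$, and
$1/(5\ln L)$. The temperature $T_1=C(x/L)^{1/(2+\kappa)}$ is at most
$CxL^{-\omega}$, and so is below $x/2$. It is below $1/(5\ln L)$ by
Eq.~(\ref{xrange}). If $T_x$ exceeded $T_1$, the integral in
Eq.~(\ref{Tx}) would exceed $x/8$. This proves Eq.~(\ref{glassy}).

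To obtain exponents we now assume, as in Ref.~\cite{THM}, that the energy
and length of the wall scale as powers:
\begin{equation}\label{assume}
x=L^{\theta+o(1)},\qquad n(T)=L^{d_f+o(1)},
\end{equation}
the latter uniformly for $T\le L^{d_f-2}$. Nothing is assumed about the
entropy. For singular disorder, the condition in Eq.~(\ref{law}) holds up
to and somewhat beyond $T=L^{-(d_f-2\theta)/(2+\kappa)}$ provided that
\begin{equation}\label{range}
(1-\kappa)(d_f-2\theta)>(2+\kappa)(2-d_f).
\end{equation}
Temperatures below $e^{-L/2}$ are negligible in Eq.~(\ref{Tx}), since
$|\delta S|\le L^2$. That equation becomes
$T_x^{1+\kappa/2}L^{d_f/2}=L^{\theta+o(1)}$, and so
\begin{equation}\label{ell}
\ell_x(T)=T^{-(2+\kappa)/(d_f-2\theta)+o(1)} .
\end{equation}
For the bimodal admixture we have only Eq.~(\ref{lower}), and the same
steps give Eq.~(\ref{ell}) with $\kappa=0$ as an upper bound on $\ell_x$.
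For Gaussian disorder, Eq.~(\ref{upper}) with $n\le2L^2$ gives the lower
bound
\begin{equation}\label{gauss}
\ell_x(T)\ge T^{-3/(2-2\theta)+o(1)} .
\end{equation}

With the values of $\theta$ and $d_f$ from Ref.~\cite{KW},
Eq.~(\ref{range}) holds for $\kappa\le0.147$. The exponent of $\ell_x$ in
Eq.~(\ref{ell}) then takes every value between $1.092$ and $1.172$. For
the bimodal admixture it is at most $1.092$, however small $p$ is. All of
these lie strictly below the Gaussian bound in Eq.~(\ref{gauss}). The
Gaussian prediction of Ref.~\cite{THM}, about $1.64$, is the formal
$\kappa=1$ case of Eq.~(\ref{ell}).

{\bf Specific heat}
The same nearly free spins control the bulk thermodynamics. For singular
disorder, small $T$, and all $L\ge2\ln\beta$,
\begin{equation}\label{heat}
cT^\kappa\le[S]/L^2\le CT^\kappa\ln\beta .
\end{equation}
For the lower bound, $S$ is at least the sum of the entropies of single
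spins conditioned on all the others. With probability $p^4T^\kappa$ or
more, a spin has four couplings smaller than $T$ in magnitude, and it then
contributes at least $h(4)$. For the upper bound, $S$ is at most $\ln2$
plus the sum of the entropies of the $\sigma_e$. We showed above that
$\sigma_e$ has variance at most $CRT^4$ unless it is loose, or (a) or (b)
occurs, or its cluster is resonant. By Eq.~(\ref{res}) these events have
total probability at most $CRT^\kappa$.

The entropy density is the integral of the specific heat over $\ln T$. In
this integrated sense the specific heat has exponent $\kappa$, for every
$0<\kappa<1$. The linear law quoted for continuous disorder
\cite{Jorg,THM} therefore needs a condition on the density of small
couplings.

{\bf Discussion}
Equations (\ref{main}), (\ref{law}), (\ref{glassy}), and (\ref{heat}) are
theorems about independent couplings on the square lattice. Equations
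(\ref{ell}) and (\ref{gauss}) rest in addition on the scaling forms
(\ref{assume}). The numerical exponents quoted after them assume that
$\theta$ and $d_f$ keep their Gaussian values, which we have not tested.
If they do not, then $\theta$ or $d_f$ is itself non-universal. If they
do, there is a continuum of crossover exponents among continuous
distributions. What selects the exponent is the probability $T^\kappa$
that a spin on the wall is nearly free.

Several questions remain open. Our bounds concern the mean square of
$\delta S$ and do not count sign changes of $\delta F$. The term $TL^2$ in
Eq.~(\ref{upper}) includes loose bonds far from the wall, and it is what
restricts Eq.~(\ref{ell}) to small $\kappa$. Finally, the lower bound
needs some couplings that are strong and some that can be tuned
continuously. It therefore leaves unproved the $T^3$ specific heat
proposed in Refs.~\cite{THM,THM2} for the pure $\pm J$ model.

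\end{document}
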